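\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defi}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}

\title{A Short Proof that Minor-Closed Properties\\ of Sparse Graphs are Testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini, Schramm and Shapira proved that every minor-closed property of
bounded degree graphs, and more generally every monotone hyper-finite
property, can be tested with a constant number of queries. We give a short
proof of both statements. Each vertex starts with weight $1$, and a
deterministic local rule lowers the weights for a bounded number of rounds.
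The average final weight tells graphs that have the property from graphs that
are far from it. The tester only estimates such averages, and never constructs
a partition of its input. The one result from graph theory that the proof
quotes is the separator theorem for graphs with an excluded minor.
\end{abstract}

\section{Introduction}

How much of a large bounded degree graph must one read in order to tell
whether it is planar or far from planar? Searching for a small non-planar
subgraph will not do, since an expander of large girth is far from planar and
looks like a tree near every vertex. Nevertheless, Benjamini, Schramm and
Shapira \cite{BSS} showed that a constant number of queries is enough. The
purpose of this paper is to derive their theorem, in full generality, from two
elementary inequalities about one recursion.

\subsection{Background on property testing}

We work in the bounded degree model of Goldreich and Ron \cite{GR}. The input
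is a simple graph $G=(V,E)$ with $n$ vertices and degrees at most $d$, where
$d$ is fixed. An algorithm knows $n$, and a \emph{query} asks for the $i$th
neighbor of a given vertex. We call $G$ \emph{$\eps$-far} from a graph
property $\cP$ if it cannot be brought into $\cP$ by fewer than $\eps dn$
insertions and deletions of edges. We assume that $0<\eps<1$ and $d\ge2$. (For
$d=1$, use the degree bound $2$ and halve $\eps$.)

\begin{defi}[Testable]
A property $\cP$ is \emph{testable} if for every $\eps$ there is a randomized
algorithm, whose number of queries is bounded independently of $n$, that
accepts each graph in $\cP$ with probability at least $2/3$ and rejects each
graph that is $\eps$-far from $\cP$ with probability at least $2/3$.
\end{defi}

\subsection{Minor-closed properties and the main result}

A \emph{minor} of $G$ is a graph obtained from a subgraph of $G$ by
contracting edges. A property is \emph{minor-closed} if it passes to minors,
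and \emph{monotone} if it passes to subgraphs. Planarity, bounded genus,
bounded tree-width and the absence of a fixed minor $H$ are all minor-closed.

\begin{theorem}[Main Result; {\cite[Theorem 1.1]{BSS}}]\label{t.main}
Every minor-closed graph property is testable.
\end{theorem}

The property need not be closed under disjoint unions. In particular, the
excluded minors may be disconnected.

\subsection{Hyper-finiteness and monotone properties}

Minors enter the proof only through the following notion, due to Elek
\cite{Elek}.

\begin{defi}[Hyper-Finite]
An $n$-vertex graph is \emph{$(\delta,k)$-hyper-finite} if deleting some set
of at most $\delta n$ edges leaves no component with more than $k$ vertices. A
property is \emph{hyper-finite} if for each $\delta>0$ there is a $k$ for
which all its members are $(\delta,k)$-hyper-finite.
\end{defi}

As in \cite{BSS}, the main result follows from a more general one.

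\begin{theorem}[{\cite[Theorem 1.2]{BSS}}]\label{t.mono}
A graph property that is both monotone and hyper-finite is testable.
\end{theorem}

\subsection{Comparison to previous proofs}

The original proof \cite{BSS}, like the related work of Schramm \cite{Sc},
transfers a good partition from one graph to any other graph with similar
local statistics. A martingale argument finds a radius at which the transfer
works, and the tester compares the statistics of its input with a stored net
of admissible statistics.

The simplest earlier proofs that we know use the \emph{partition oracles} of
Hassidim, Kelner, Nguyen and Onak \cite{HKNO}; see \cite[Chapter 9]{Gol} for a
textbook account. Their general oracle scans the vertices in random order and
cuts small sets with small boundary out of the remaining graph. For excluded
minors there is also an oracle that repeatedly contracts random stars, based
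on \cite{CHW} and refined by Levi and Ron \cite{LR}. A proof of this kind has
three parts. One bounds the number of edges cut by a global randomized
algorithm. One shows that the algorithm can be simulated locally and
consistently, which for the random order uses the analysis of Nguyen and Onak
\cite{NO}. Finally, one builds a tester that first estimates the size of the
cut and then inspects the parts. Partitioning algorithms with a bounded number
of rounds appear in \cite[Theorem 8]{Elek2} and \cite[Lemma 6.9]{ASW}. All
these constructions need labels or random bits to break symmetry, even on a
cycle; see \cite{KLS} for a lower bound on the randomness.

The proof below does without the partitioning algorithm, its simulation and
the two-stage test. The weight of a vertex is a function of the isomorphism
type of a ball around it, so there is no symmetry to break and no consistency
to maintain. Boundaries are always measured in the input graph, and
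hyper-finiteness is applied once, to that graph. The proof does not use the
Graph-Minor Theorem.

Other methods give more in other directions. Partition oracles lead to testers
for all hyper-finite properties \cite{NS}. Kumar, Seshadhri and Stolman used a
considerably longer analysis of random walks to obtain a tester \cite{KSS2}
and a partition oracle \cite{KSS3} for minor-closed properties with
$\mathrm{poly}(d/\eps)$ queries. Our bound is much larger; see
Section~\ref{s.open}.

Several of our ingredients are borrowed. Lov\'asz \cite{Lov} treats
hyper-finiteness as a set cover problem in which a small connected set costs
the size of its boundary. Our recursion is a bare version, with one fixed
threshold, of the multiplicative weights method for covering problems
\cite{LN,Young}, and such problems are known to admit local approximation
algorithms \cite{KMW}. The random rounding in Section~\ref{s.weights} and the
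count of small connected sets are taken from \cite{BSS,Sc}. Our treatment of
disjoint unions is a variant of the finiteness argument in
\cite[Lemma 3.1]{BSS}; see also \cite{CSS}. What we add is the observation
that the fixed-threshold recursion, run only on pieces that the property
allows, is already a complete test and has a very short analysis.

\subsection{Techniques and overview of the paper}

We would like to cover most of $G$ by small permitted pieces with small total
boundary. Think of the weight of a vertex as its remaining budget. In each
round, every piece whose boundary is small compared with its current weight is
bought in a tiny amount, and its vertices pay for it. No vertex spends more
than $1$, so the total boundary bought is small in \emph{every} graph. If
little weight is left at the end, then the purchases cover most of $G$, and
$G$ is close to the property. Conversely, a permitted piece with small
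boundary keeps being bought until it is light. So a graph that can be
partitioned into such pieces has little weight left.

Section~\ref{s.crit} defines the weights and states their properties as
Theorem~\ref{t.weights}. Section~\ref{s.proofs} deduces the testing results,
and Section~\ref{s.weights} proves Theorem~\ref{t.weights}.
Section~\ref{s.open} contains some remarks.

\section{A Weight Criterion for Testability}\label{s.crit}

Fix $\eps$, a positive integer $k$, and a nonempty family $\cF$ of connected
graphs, each with between $1$ and $k$ vertices. A \emph{tile} of $G$ is a set
$K\subseteq V$ whose induced subgraph $G[K]$ is isomorphic to a member of
$\cF$. Let $\partial K$ be the set of edges of $G$ with exactly one end in
$K$. For a function $w$ on $V$, write $w(K)=\sum_{v\in K}w(v)$. Put
\[
p=d^{-2k},\qquad T=\lceil p^{-1}\ln(6/\eps)\rceil,
\qquad\text{so that}\qquad (1-p)^T\le\eps/6 .
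\]

Start with $w_0\equiv1$. Call a tile $K$ \emph{active at time $t$} if
\begin{equation}\label{e.active}
|\partial K|<\frac{\eps}{2}\,w_t(K).
\end{equation}
Let $a_t(v)$ be the number of tiles containing $v$ that are active at time
$t$, and set
\begin{equation}\label{e.update}
w_{t+1}(v)=(1-p)^{a_t(v)}\,w_t(v).
\end{equation}
The final weights are $w_\cF:=w_T$. They lie in $[0,1]$.

\begin{theorem}\label{t.weights}
The following hold for every $n$-vertex graph $G$ with degrees at most $d$.
\begin{enumerate}
\item[(a)] The value $w_\cF(v)$ is determined by the isomorphism type of the
rooted ball of radius $kT$ around $v$.
\item[(b)] Every tile $K$ satisfies
$w_\cF(K)\le\frac{\eps}{6}|K|+\frac{2}{\eps}|\partial K|$.
\item[(c)] One can delete at most $\eps n+\frac d2\,w_\cF(V)$ edges from $G$
so that every remaining component is isomorphic to a subgraph of a member of
$\cF$.
\end{enumerate}
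\end{theorem}

Here a ball is the subgraph induced by the vertices within the given distance.
Part (b) will show that graphs with the property are light, and part (c) that
graphs far from it are heavy. For example, in a cubic graph of girth greater
than $k$ every tile induces a tree and has $|\partial K|=|K|+2$. No tile is
ever active, and all weights stay equal to $1$.

We also recover the statement of \cite[Corollary 2.3]{BSS} on local
statistics.

\begin{corollary}\label{c.planar}
For all $\eps$ and $d$ there is an $R$ with the following property. If $G$ is
planar, $G'$ is $\eps$-far from planar, and both have degrees at most $d$,
then the distributions of the rooted $R$-ball around a uniformly random vertex
in $G$ and in $G'$ are at total variation distance at least $\eps/2$.
\end{corollary}

\section{Proofs of the Testing Results}\label{s.proofs}

\begin{proof}[Proof of Theorem~\ref{t.mono}]
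Let $\cP$ be monotone and hyper-finite. Choose $k$ so that all its members are
$(\eps^2/24,k)$-hyper-finite. Let $\cC$ be the finite set of isomorphism types
of connected graphs with between $1$ and $k$ vertices and degrees at most $d$.

For a nonempty $\cF\subseteq\cC$, let $m\cF$ be the disjoint union of $m$
copies of each member of $\cF$. Call $\cF$ \emph{safe} if $m\cF\in\cP$ for all
$m\ge1$. There are finitely many families and $\cP$ is monotone, so there is
an $M\ge1$ such that $M\cF\in\cP$ already implies that $\cF$ is safe. Put
$n_0=6Mk|\cC|/\eps$.

\medskip\noindent
\emph{If $G\in\cP$ and $n\ge n_0$, then $w_\cF(V)\le\eps n/2$ for some safe
$\cF$.}
By the choice of $k$, we can partition $V$ into sets $K_i$ with
$G[K_i]\in\cC$ and $\sum_i|\partial K_i|\le\eps^2n/12$. Let $\cF$ consist of
the types that occur at least $M$ times among the graphs $G[K_i]$. The parts
of all other types contain at most $Mk|\cC|\le\eps n/6$ vertices in total. In
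particular, $\cF$ is nonempty. It is safe, because $M\cF$ is a subgraph of
$G$. Apply Theorem~\ref{t.weights}(b) to the parts that are tiles, and use
$w_\cF\le1$ on the others. This gives
\begin{equation}\label{e.yes}
w_\cF(V)\le\frac{\eps n}{6}+\frac2\eps\cdot\frac{\eps^2n}{12}+\frac{\eps n}{6}
=\frac{\eps n}{2}.
\end{equation}

\medskip\noindent
\emph{If $G$ is $\eps$-far from $\cP$, then $w_\cF(V)\ge\eps n$ for every safe
$\cF$.}
The graph given by Theorem~\ref{t.weights}(c) is isomorphic to a subgraph of
$n\cF$, so it belongs to $\cP$. Hence $\eps dn\le\eps n+\frac d2w_\cF(V)$.
Since $d\ge2$, this gives
\begin{equation}\label{e.no}
w_\cF(V)\ge\eps n .
\end{equation}

\medskip\noindent
\emph{The tester.}
If $n<n_0$, read the whole graph and answer exactly. Otherwise, choose
$s=\lceil8(|\cC|+2)/\eps^2\rceil$ vertices uniformly and independently, and
explore the ball of radius $kT$ around each. By Theorem~\ref{t.weights}(a),
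this reveals $w_\cF$ at these vertices for every $\cF$. Accept if and only if
the sample mean of $w_\cF$ is less than $3\eps/4$ for some safe $\cF$.

The number of queries is bounded independently of $n$. By Hoeffding's
inequality, the probability that for some $\cF$ the sample mean differs from
$w_\cF(V)/n$ by $\eps/4$ or more is at most
$2^{|\cC|}\cdot2e^{-s\eps^2/8}\le 2e^{-2}<1/3$. Outside this event the answer
is correct, by \eqref{e.yes} and \eqref{e.no}.
\end{proof}

To pass to minor-closed properties we use the separator theorem of Alon,
Seymour and Thomas \cite{AST}: \emph{an $m$-vertex graph with no $K_h$ minor
has a set of at most $h^{3/2}\sqrt m$ vertices whose removal leaves components
with at most $2m/3$ vertices each.} The following consequence is standard, and
its proof goes back to Lipton and Tarjan \cite{LT}.

\begin{proposition}\label{p.sep}
For every $k\ge1$, a graph with degrees at most $d$ and no $K_h$ minor is
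$(6dh^{3/2}/\sqrt k,\,k)$-hyper-finite.
\end{proposition}

\begin{proof}
As long as some component has $m>k$ vertices, delete all edges that meet its
separator. Pay for them by charging $dh^{3/2}/\sqrt m$ to each vertex of the
component. The successive components in which a given vertex is charged have
more than $k$ vertices, and each is at most $2/3$ the size of the one before.
So the total charge to that vertex is at most
$dh^{3/2}k^{-1/2}\sum_{j\ge0}(2/3)^{j/2}\le6dh^{3/2}/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\cP$ be minor-closed. If it contains every graph, always accept.
Otherwise it omits some graph, say on $h$ vertices, and then no member of
$\cP$ has a $K_h$ minor. The members of $\cP$ with degrees at most $d$ form a
monotone property, which is hyper-finite by Proposition~\ref{p.sep}. The
tester that Theorem~\ref{t.mono} gives for this property is also a tester for
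$\cP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.planar}]
In the proof of Theorem~\ref{t.mono}, let $\cP$ be the planar graphs with
degrees at most $d$, and take $\cF=\cC\cap\cP$ and $R=kT$. This family is
safe, so \eqref{e.no} holds for $G'$. All the parts $K_i$ of $G$ are tiles, so
\eqref{e.yes} holds for $G$ whatever its size. Thus $w_\cF$ is a
$[0,1]$-valued function of the rooted $R$-ball whose means in $G$ and $G'$
differ by at least $\eps/2$.
\end{proof}

\section{Proof of Theorem~\ref{t.weights}}\label{s.weights}

\begin{proof}[Proof of (a)]
The tiles containing $v$, together with their boundary edges, lie in the ball
of radius $k$ around $v$. So $w_{t+1}(v)$ is determined by this ball and the
values of $w_t$ on it. By induction, $w_t(v)$ is determined by the ball of
radius $kt$.
\end{proof}

\begin{proof}[Proof of (b)]
If $K$ is not active at time $T$, then $w_T(K)\le\frac2\eps|\partial K|$ by
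\eqref{e.active}. If it is active at time $T$, then it was active at all
earlier times, since weights never increase. In that case every $v\in K$ has
$w_T(v)\le(1-p)^T\le\eps/6$.
\end{proof}

\begin{proof}[Proof of (c)]
A connected set of $j$ vertices containing $v$ is the vertex set of a walk of
length $2(j-1)$ from $v$, namely a tour of a spanning tree. Hence
$a_t(v)\le\sum_{j=1}^kd^{2(j-1)}\le d^{2k}$, that is, $p\,a_t(v)\le1$. For
$0\le pa\le1$ we have $(1-p)^a\le e^{-pa}\le1-pa/2$, so \eqref{e.update} gives
\begin{equation}\label{e.pay}
\tfrac12\,p\,a_t(v)\,w_t(v)\le w_t(v)-w_{t+1}(v).
\end{equation}

At each time $t=0,\dots,T-1$, mark each active tile with probability $p$, all
choices being independent. The marks have no effect on the weights. Let $U$ be
the set of vertices that lie in no marked tile. Delete the boundary edges of
all marked tiles, and all edges with both ends in $U$. A component of the
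resulting graph that meets a marked tile is contained in that tile. Every
other component is a single vertex of $U$. In both cases the component is
isomorphic to a subgraph of a member of $\cF$.

By \eqref{e.update}, a vertex $v$ lies in $U$ with probability
$\prod_{t<T}(1-p)^{a_t(v)}=w_\cF(v)$. So the expected number of edges with
both ends in $U$ is at most $\frac d2w_\cF(V)$. By \eqref{e.active} and
\eqref{e.pay}, the expected number of deleted boundary edges is at most
\[
\sum_{t<T}\ \sum_{K\text{ active at }t}p\,|\partial K|
\le\frac\eps2\sum_{t<T}\sum_{v\in V}p\,a_t(v)\,w_t(v)
\le\eps\sum_{v\in V}\bigl(w_0(v)-w_T(v)\bigr)\le\eps n .
\]
Therefore some choice of marks deletes at most $\eps n+\frac d2w_\cF(V)$
edges.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{s.open}

\begin{enumerate}
\item Fix $d$ and a minor-closed property other than the class of all graphs.
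Proposition~\ref{p.sep} allows $k=O(\eps^{-4})$, so for $n\ge n_0$ the tester
makes at most $s\,d^{kT+2}=2^{2^{\mathrm{poly}(1/\eps)}}$ queries. If the
property is given by finitely many excluded minors, each with at most $c$
components, then we may take $M=c$, because a model of such a minor in $m\cF$
meets at most $c$ components. The same bound then holds for all $n$. By the
Graph-Minor Theorem \cite{RS}, which is needed only for this remark, every
minor-closed property has this form. The bound has one exponential fewer than
that of \cite{BSS}, and is weaker than those of \cite{HKNO,LR,KSS2}.

\item The last problem in \cite{BSS} asks for an explicit description of how
the local statistics of hyper-finite graphs differ from those of graphs that
are not hyper-finite. The weights give one such description. Take $\cF=\cC$.
By Theorem~\ref{t.weights}(b), the mean of $w_\cC$ is at most $\eps/3$ in
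every $(\eps^2/24,k)$-hyper-finite graph. By part (c), it is at least $\eps$
in every graph that is not $(d\eps,k)$-hyper-finite. The gap between the two
parameters is quadratic, whereas \cite[Theorem 2.2]{BSS} loses only a
logarithmic factor. This makes no difference to testability, and accepting it
is what lets us use a single threshold in \eqref{e.active}.

\item The radius $kT$ is large because a vertex may lie in exponentially many
tiles, which is why we take $p$ so small. Is there a tester for minor-closed
properties with $\mathrm{poly}(d/\eps)$ queries whose analysis is as short as
the one given here?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AST}
N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs,
J. Amer. Math. Soc. 3 (1990), 801--808.

\bibitem{ASW}
S. Amiri, S. Siebertz and W. Wawrzyniak, Paying for fractional error: tight
constant-round approximation of covering problems with short broadcasts,
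arXiv:2611.02057, 2026.

\bibitem{BSS}
I. Benjamini, O. Schramm and A. Shapira, Every minor-closed property of sparse
graphs is testable, arXiv:0801.2797, 2008. Also Adv. Math. 223 (2010),
2200--2218.

\bibitem{CSS}
A. Czumaj, A. Shapira and C. Sohler, Testing hereditary properties of
nonexpanding bounded-degree graphs, SIAM J. Comput. 38 (2009), 2499--2510.

\bibitem{CHW}
A. Czygrinow, M. Ha\'n\'ckowiak and W. Wawrzyniak, Fast distributed
approximations in planar graphs, Proc. of DISC 2008, 78--92.

\bibitem{Elek}
G. Elek, The combinatorial cost, Enseign. Math. 53 (2007), 225--235.

\bibitem{Elek2}
G. Elek, Qualitative graph limit theory. Cantor dynamical systems and
constant-time distributed algorithms, arXiv:1812.07511, 2018.

\bibitem{Gol}
O. Goldreich, \emph{Introduction to Property Testing}, Cambridge University
Press, 2017.

\bibitem{GR}
O. Goldreich and D. Ron, Property testing in bounded degree graphs,
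Algorithmica 32 (2002), 302--343.

\bibitem{HKNO}
A. Hassidim, J. A. Kelner, H. N. Nguyen and K. Onak, Local graph partitions
for approximation and testing, Proc. of FOCS 2009, 22--31.

\bibitem{KMW}
F. Kuhn, T. Moscibroda and R. Wattenhofer, The price of being near-sighted,
Proc. of SODA 2006, 980--989.

\bibitem{KLS}
A. Kumar, A. Lahiri and C. Seshadhri, Reducing the randomness in partition
oracles for bounded degree minor-free graphs, arXiv:2605.23509, 2026.

\bibitem{KSS2}
A. Kumar, C. Seshadhri and A. Stolman, Random walks and forbidden minors II: a
$\mathrm{poly}(d\eps^{-1})$-query tester for minor-closed properties of
bounded degree graphs, Proc. of STOC 2019. Also arXiv:1904.01055.

\bibitem{KSS3}
A. Kumar, C. Seshadhri and A. Stolman, Random walks and forbidden minors III:
$\mathrm{poly}(d\eps^{-1})$-time partition oracles for minor-free graph
classes, Proc. of FOCS 2021, 257--268.

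\bibitem{LR}
R. Levi and D. Ron, A quasi-polynomial time partition oracle for graphs with
an excluded minor, ACM Trans. Algorithms 11 (2015). Also arXiv:1302.3417.

\bibitem{LT}
R. J. Lipton and R. E. Tarjan, Applications of a planar separator theorem,
SIAM J. Comput. 9 (1980), 615--627.

\bibitem{Lov}
L. Lov\'asz, Hyperfinite graphings and combinatorial optimization,
arXiv:1709.03179, 2017.

\bibitem{LN}
M. Luby and N. Nisan, A parallel approximation algorithm for positive linear
programming, Proc. of STOC 1993, 448--457.

\bibitem{NS}
I. Newman and C. Sohler, Every property of hyperfinite graphs is testable,
SIAM J. Comput. 42 (2013), 1095--1112.

\bibitem{NO}
H. N. Nguyen and K. Onak, Constant-time approximation algorithms via local
improvements, Proc. of FOCS 2008, 327--336.

\bibitem{RS}
N. Robertson and P. D. Seymour, Graph minors. XX. Wagner's conjecture,
J. Combin. Theory Ser. B 92 (2004), 325--357.

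\bibitem{Sc}
O. Schramm, Hyperfinite graph limits, arXiv:0711.3808, 2007.

\bibitem{Young}
N. E. Young, Randomized rounding without solving the linear program, Proc. of
SODA 1995, 170--178.

\end{thebibliography}
\end{document}
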